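\documentclass[reqno,oneside,a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm K}
\newcommand{\Kt}{\mathrm K^{\mathrm{top}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\newcommand{\Kc}{\mathbb K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fJ}{\mathfrak J}
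\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}

\title{A pointwise Going-Down principle for locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 22A22, 46L80}
\keywords{Locally compact groupoids, Baum--Connes conjecture, KK-theory}
\begin{document}

\begin{abstract}
We prove that isomorphisms in the topological K-theory of a locally compact Hausdorff groupoid are detected on the compact subgroups of its isotropy groups, provided that it has finite-dimensional transversals. This covers all groupoids with totally disconnected unit space, étale or not, and all Lie groupoids. If the isotropy groups are Lie groups, one condition for each conjugacy class of compact topologically cyclic subgroups suffices, and none of these conditions can be omitted. The principle fails for a compact principal groupoid with one-dimensional unit space.
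\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system, acting on a separable $\mathrm C^*$-algebra $A$. Many computations of the $\K$-theory of $A\rtimes_rG$ pass through the Baum--Connes assembly map
$$\mu_A:\Kt_*(G;A)=\varinjlim_Z\KK^G_*(C_0(Z),A)\longrightarrow\K_*(A\rtimes_rG),$$
where $Z$ ranges over the $G$-compact subsets of a universal proper $G$-space. This map is bijective if, for example, $G$ is amenable \cite{TuA}. Its domain can be controlled by compact data. For a group $G$, Chabert, Echterhoff and Oyono-Oyono \cite{CEO} showed that $x\in\KK^G(A,B)$ induces an isomorphism on $\Kt_*$ as soon as it does so for every compact subgroup. Statements of this kind are called Going-Down principles.

Bönicke \cite[Section 7]{Bo} proved such a principle for ample groupoids, that is, étale groupoids with totally disconnected unit space. There $x$ is tested on all compact open subgroupoids. Bönicke and Proietti \cite[Theorem 4.4]{BP}, and later Mao \cite{Mao} by another method, treated all étale groupoids by testing on proper open subgroupoids. These results rest on induction from open subgroupoids. Outside the étale case there may be no non-empty proper open subgroupoid at all.

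We ask whether it suffices to test $x$ at single points, and on which subgroups. Write $\K^C_*(A_u)=\K_*(A_u\rtimes C)$ for a unit $u$ and a compact subgroup $C$ of the isotropy group $G^u_u$. We say that $G$ has the \emph{pointwise Going-Down property} if every $x\in\KK^G(A,B)$ which induces isomorphisms $\K^C_*(A_u)\to\K^C_*(B_u)$ for all such $u$ and $C$ also induces an isomorphism
$$\cdot\otimes x:\Kt_*(G;A)\to\Kt_*(G;B).$$
Some restriction is needed even if $G$ is a space, by an example of Dadarlat \cite{Da} over the Hilbert cube. Our condition, \emph{transversal tameness} (Definition \ref{def:chart}), concerns local orbit spaces of $G$. It holds whenever these are finite-dimensional.

\begin{thmx}[see Theorem \ref{thm:main} and Proposition \ref{prop:examples}]
Every transversally tame groupoid $G$ has the pointwise Going-Down property. This applies in each of the following cases:
\begin{enumerate}
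\item $G^{(0)}$ is totally disconnected;
\item $G$ is a Lie groupoid, or the transformation groupoid of a continuous action of a Lie groupoid on a finite-dimensional space;
\item $G^{(0)}$ is finite-dimensional, and $G$ is étale or a bundle of locally compact groups.
\end{enumerate}
\end{thmx}

Case (1) contains both the principle for groups and the one for ample groupoids (Remark \ref{rem:ample}). Next we determine which tests are needed. A compact group $C$ is \emph{monothetic} if it has a dense cyclic subgroup. For such $C$ we localise over the representation ring $R(C)$ and put
$$\Phi^C_*(A_u):=\K^C_*(A_u)\big[(1-\chi)^{-1}\ \big|\ 1\neq\chi\in\widehat C\,\big].$$
If $C$ is cyclic of order $n$, this is $\K_*^C(A_u)\otimes_{R(C)}\ZZ[e^{2\pi i/n},1/n]$. Discrete groups count as Lie groups, and conjugacy refers to conjugation by arrows of $G$.

\begin{thmx}[see Theorems \ref{thm:cyclic} and \ref{thm:irredundant}]
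Let $G$ be transversally tame, and suppose that its isotropy groups are Lie groups. Then $x\in\KK^G(A,B)$ induces an isomorphism on $\Kt_*$ provided that
$$\Phi^C_*(A_u)\to\Phi^C_*(B_u)$$
is bijective for all $u$ and all compact monothetic subgroups $C\subseteq G_u^u$. The statement becomes false if any one conjugacy class of such subgroups is left out.
\end{thmx}

For an ample groupoid, the compact open subgroupoids of \cite{Bo} are thus replaced by the finite cyclic subgroups of the isotropy groups. Our last result shows that the hypotheses cannot be dropped.

\begin{thmx}[see Theorem \ref{thm:converse} and Propositions \ref{prop:menger} and \ref{prop:nonlie}]\leavevmode
\begin{enumerate}
\item Let $G$ be étale, principal, a group bundle, or a transformation groupoid of a Lie groupoid, with arbitrary unit space. Then $G$ has the pointwise Going-Down property if and only if it is transversally tame.
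\item There is a compact principal groupoid with one-dimensional unit space which does not have the pointwise Going-Down property.
\item For the compact group $(\ZZ/2)^{\mathbb N}$ it is not enough to test on monothetic subgroups.
\end{enumerate}
\end{thmx}

We do not claim that transversal tameness is necessary for every groupoid, and we do not classify the sufficient families of subgroups when the isotropy groups are not Lie.

The proof of Theorem A uses no slices for $G$. After the preliminaries in Section 2, we construct local orbit spaces in Section 3. They exist in general only near generic points of closed invariant sets, by an observation of Ramsay \cite{Ra}. Section 4 treats compact groups. The reduction to cyclic subgroups there is a variant of results of Matthey--Mislin \cite{MM} and Arano--Kubota \cite{AK}. In Section 5 we adapt the Bott and Dirac elements of Higson--Kasparov \cite{HK} and Tu \cite{TuA} to the regular representation. This reduces the problem to the $\K$-theory of an algebra over an infinite-dimensional space. Section 6 contains the central step, in which that space is exhausted by pieces that map to local orbit spaces and whose fibres are governed by single isotropy groups. Section 7 is devoted to sharpness.

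\section{Preliminaries on equivariant KK-theory and \texorpdfstring{$C_0(Y)$}{C0(Y)}-algebras}
Throughout, $G$ is a second countable locally compact Hausdorff groupoid with Haar system $(\lambda^u)$, unit space $X$, and domain and range maps $d,r$. These maps are open. We write $G_U=d^{-1}(U)$, $G^U=r^{-1}(U)$ and $G_U^{U'}=G_U\cap G^{U'}$. Base spaces and $G$-spaces are second countable, locally compact and Hausdorff, and anchor maps are denoted by $p$. Coefficient algebras are separable. Tensor products and crossed products are maximal; for proper actions the maximal and reduced crossed products agree. We put $S=C_0(\RR)$ and call a $\mathrm C^*$-algebra \emph{acyclic} if its $\K$-theory vanishes.

We use Le Gall's $\KK^G$ with its Kasparov product and its commutative exterior product $\otimes_X$ \cite{LG}, together with the following facts.
\begin{itemize}
\item[(K1)] $\KK^G$ is triangulated by the mapping cone triangles, and every extension with an equivariant, $C_0(X)$-linear, completely positive contractive (c.p.c.) section gives an exact triangle \cite[Section 1.1]{BP}. If the ideal of such an extension is equivariantly contractible, the quotient map is therefore invertible in $\KK^G$.
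\item[(K2)] For a $G$-space $Z$, the forgetful map $\KK^{G\ltimes Z}\to\KK^G$ respects products \cite[Section 4]{Bo}. If $Z$ is proper and $G$-compact, its classifying map gives a homomorphism $\KK_*^G(C_0(Z),A)\to\Kt_*(G;A)$. These homomorphisms are compatible with $G$-maps between such spaces, and those maps are automatically proper.
\item[(K3)] If $Z$ is proper and $G$-compact and $E$ is a $G\ltimes Z$-algebra, then the composition
$$\KK_*^{G\ltimes Z}(C_0(Z),E)\to\Kt_*(G;E)\xrightarrow{\mu_E}\K_*(E\rtimes G),$$
which is the assembly map of $G\ltimes Z$, is bijective \cite[Proposition 6.25]{TuN}.
\item[(K4)] Equivalent groupoid dynamical systems have Morita equivalent crossed products \cite{MW}. This includes Green's imprimitivity theorem.
\item[(K5)] Every proper $G$-space $Z$ has a cutoff function, that is, a continuous $c\geq0$ with $\int c(g^{-1}z)\,d\lambda^{p(z)}(g)=1$ such that the support of $(g,z)\mapsto c(g^{-1}z)$ is proper over $Z$ \cite[Proposition 6.11]{TuN}.
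\end{itemize}

Let $D$ be a $C_0(Y)$-algebra, and write $D_M$ for its restriction to a locally closed set $M\subseteq Y$. Our main example is $D=E\rtimes G$, where $E$ is a $G\ltimes Z$-algebra, $Z$ is proper and $q:Z\to Y=G\backslash Z$ is the (open) orbit map. In this case $D_M=E_{q^{-1}(M)}\rtimes G$.

\begin{defi}
A locally closed set $M\subseteq Y$ is \emph{null} for $D$ if $D_N$ is acyclic for every compact $N\subseteq M$. A space $T$ is \emph{tame} if it is null for every $C_0(T)$-algebra with acyclic fibres.
\end{defi}

\begin{lemma}\label{lem:null}
Let $D$ be a $C_0(Y)$-algebra and let $M\subseteq Y$ be locally closed.
\begin{enumerate}
\item If $M$ is null, then $D_M$ is acyclic.
\item If every non-empty closed subset of $Y$ has a non-empty relatively open null subset, then $Y$ is null.
\item If $M$ is contained in a countable union of compact null sets, then $M$ is null.
\item If there is a continuous map $f$ from $M$ to a tame space whose fibres are null, then $M$ is null.
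\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $M$ is an increasing union of open subsets of $M$ that are differences of compact subsets. Use the six-term sequence and continuity of $\K$-theory.

(2) By Mayer--Vietoris, finite unions of compact null sets are null. Hence the union $O$ of all open null sets is null. If $O\neq Y$, choose a non-empty relatively open null subset $O'$ of $Y\setminus O$. Then $O\cup O'$ is open. For compact $N\subseteq O\cup O'$, the algebra $D_N$ is an extension of $D_{N\setminus O}$ by $D_{N\cap O}$, and both are acyclic. So $O\cup O'$ is null, a contradiction.

(3) Apply (2) to $D_M$, using Baire's theorem.

(4) For compact $N\subseteq M$, the map $f$ makes $D_N$ an algebra over a tame space, with acyclic fibres $D_{N\cap f^{-1}(t)}$.
\end{proof}

The next lemma is well known; compare \cite[Theorem 1.1]{Da}.

\begin{lemma}\label{lem:findim}
Finite-dimensional spaces are tame.
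\end{lemma}
\begin{proof}
Let $T$ be compact and let $D$ be a $C(T)$-algebra with acyclic fibres. We show by induction on $\dim T$, starting with $T=\emptyset$, that $D$ is acyclic. Suppose $0\neq a\in\K_*(D)$. By continuity of $\K$-theory and Zorn's lemma there is a minimal closed set $N\subseteq T$ on which $a$ restricts non-trivially. It has at least two points. So it has a non-empty relatively open subset $O$ with $\overline O\neq N$ and $\dim\partial O<\dim T$. By induction $D_{\partial O}$ is acyclic, so $\K_*(D_N)\to\K_*(D_{\overline O})\oplus\K_*(D_{N\setminus O})$ is injective. This contradicts minimality.
\end{proof}

\section{Transversals}
\begin{defi}\label{def:chart}
Let $F\subseteq X$ be closed and invariant. A \emph{chart} of $F$ is a continuous map $\tau:U\to T$, defined on a non-empty relatively open set $U\subseteq F$, such that
\begin{itemize}
\item[(T1)] each fibre of $\tau$ lies in a single orbit, and
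\item[(T2)] $\{g\in G_U^U\mid\tau(r(g))=\tau(d(g))\}$ is a neighbourhood of $U$ in $G_U^U$.
\end{itemize}
We call $T$ a \emph{transversal}. The groupoid $G$ is \emph{transversally tame} if every non-empty closed invariant set has a chart with a tame transversal.

A chart is \emph{split} if $\tau$ restricts to an open surjection $U'\to T$ on some closed subset $U'$ of $U$, and there is a continuous homomorphism $\varsigma:U'\times_TU'\to G$ with $\varsigma(v,w)\in G^v_w$.
\end{defi}

Split charts are needed only in Section 7. The following lemma is essentially due to Ramsay \cite{Ra}.

\begin{lemma}\label{lem:ramsay}
Every non-empty closed invariant set $F$ contains a point $u$ with the following property. For every symmetric, relatively compact, open neighbourhood $V$ of $u$ in $G_F$ there is a relatively open set $U\subseteq F$ with $u\in U\subseteq V$ such that each element of $\overline V{}^2\cap G_U^U$ has the same range and domain as some element of $V$. Moreover, $\mathcal R=(r,d)(V\cap G_U^U)$ is an equivalence relation on $U$, and the quotient map $\tau:U\to U/\mathcal R$ is open and is a chart.
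\end{lemma}
\begin{proof}
Let $I=\{g\in G_F\mid r(g)=d(g)\}$. Choose compact sets $N_j\subseteq G_F$, $j\in\mathbb N$, which include a neighbourhood basis of every point. By Baire's theorem some $u\in F$ lies on none of the boundaries in $F$ of the compact sets $d(N_j\cap I)$. Then $d(N\cap I)$ is a neighbourhood of $u$ in $F$ for every neighbourhood $N$ of an element of $G_u^u$.

If no $U$ exists, there are $g_n\in\overline V{}^2$ with $r(g_n),d(g_n)\to u$ such that no element of $V$ has the range and domain of $g_n$. After passing to a subsequence, $g_n\to\gamma\in G_u^u$, and there are $\gamma_n\in I$ with $d(\gamma_n)=d(g_n)$ and $\gamma_n\to\gamma$. Then $g_n\gamma_n^{-1}\to u$. So $g_n\gamma_n^{-1}\in V$ for large $n$, a contradiction.

It follows that $\mathcal R$ is an equivalence relation. It is closed in $U\times U$, since it equals $(r,d)(\overline V{}^2)\cap(U\times U)$. The saturation $U\cap r(VO)$ of an open set $O\subseteq U$ is open. Hence $\tau$ is open, and $U/\mathcal R$ is second countable, locally compact and Hausdorff. Conditions (T1) and (T2) hold by construction.
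\end{proof}

We call $G$ \emph{locally free} if $X$ is open in $\{g\in G\mid r(g)=d(g)\}$. Étale groupoids and principal groupoids are locally free.

\begin{prop}\label{prop:examples}
Let $F\subseteq X$ be non-empty, closed and invariant.
\begin{enumerate}
\item If $X$ is totally disconnected, then $F$ has a chart with zero-dimensional transversal.
\item If $G$ is locally free, then $F$ has a split chart.
\item If $G$ is étale, a group bundle, or of the form $L\ltimes X$ for a Lie groupoid $L$, then $F$ has a split chart whose transversal is a subspace of $X$.
\end{enumerate}
In particular, $G$ is transversally tame in each of the cases listed in Theorem A.
\end{prop}
\begin{proof}
(1) Take the chart of Lemma \ref{lem:ramsay}. The images of the compact open subsets of $U$ are compact and open, and they form a basis of $U/\mathcal R$.

(2) In Lemma \ref{lem:ramsay} choose $V$ so small that every isotropy element in $\overline V{}^3$ is a unit. Then $V\cap G_U^U=\overline V{}^2\cap G_U^U$ is a subgroupoid, which $(r,d)$ maps bijectively and properly onto $\mathcal R$. Let $\varsigma$ be the inverse map.

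(3) For étale groupoids and group bundles take $\tau=\mathrm{id}_F$. Now let $G=L\ltimes X$, so that the fibres $G_v$ are manifolds. Let $\mathcal S$ be the set of $f\in C(X,\RR)$ such that $f\circ r$ is smooth along these fibres, with derivatives continuous on $G$. It contains the convolutions $v\mapsto\int_{L^{p(v)}}\varphi(l)\psi(l^{-1}v)\,dl$ of real functions $\varphi\in C_c^\infty(L)$ and $\psi\in C_c(X)$, so it separates points.

Choose $u\in F$ and $f\in\mathcal S^k$, with $k\geq0$ as large as possible, such that $f\circ r:G_u\to\RR^k$ is a submersion at $u$. By the inverse function theorem with parameters, an open neighbourhood of $u$ in $G$ has coordinates $(b,b',v)\in B\times B'\times X'$, smooth along the fibres, in which
$$d(b,b',v)=v,\qquad f(r(b,b',v))=f(v)+b,$$
and $(0,0,v)$ is the unit $v$. Here $B\subseteq\RR^k$ and $B'$ are balls around $0$, and $X'\subseteq X$ is open. Let $v\in F\cap X'$ and $f'\in\mathcal S$. If $f'\circ r$ had a non-zero $b'$-derivative at $g=(b,b',v)$, then by right translation $(f,f')\circ r$ would be a submersion at the unit $r(g)\in F$. This contradicts the choice of $k$. Hence $r(b,b',v)$ does not depend on $b'$.

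Put $T=\{v\in F\cap X'\mid f(v)=f(u)\}$, $\gamma(v)=(f(u)-f(v),0,v)$ and $\tau(v)=r(\gamma(v))$. Let $U$ be the set of $v\in F\cap X'$ for which $\gamma(v)$ is defined and $\tau(v)\in X'$. Then $\tau:U\to T$ is a retraction satisfying (T1). If $g\in G_U^U$ is close enough to a unit, then $\gamma(r(g))g$ lies in the coordinate neighbourhood, and it differs from $\gamma(d(g))$ only in the coordinate $b'$. This proves (T2). The chart is split with $U'=T$.

The last assertion follows from Lemma \ref{lem:findim}.
\end{proof}

\section{Compact groups}
\begin{lemma}\label{lem:tensor}
Let $C$ be a compact group, $M$ a closed invariant subset of a finite-dimensional real representation of $C$, and $E$ a $C\ltimes M$-algebra with finite-dimensional fibres. Let $A$ be a $C$-algebra with $\K_*^H(A)=0$ for all closed subgroups $H$ that fix a point of $M$. Then $\K_*^C(A\otimes E)=0$.
\end{lemma}
\begin{proof}
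Finitely many invariant polynomials embed $M/C$ in a Euclidean space. By Lemma \ref{lem:findim} and (K4), it suffices to show that $\K_*^{C_m}(A\otimes E_m)=0$ for every $m\in M$, where $C_m$ is the stabiliser. This settles the case $E=C_0(M)$.

In general, $E_m$ is a finite direct sum of algebras induced from actions of open subgroups $H\subseteq C_m$ on matrix algebras $M_n$. So we must show that $\K^H_*(A\otimes M_n)=0$. Let $\mathbb P\subseteq M_n$ be the projective space of rank-one projections. Its Dolbeault operator has equivariant index $1$, so it gives a left inverse of $\CC\to C(\mathbb P)$ in $\KK^H$. The tautological projection in $M_n\otimes C(\mathbb P)$ is invariant and full, with corner $C(\mathbb P)$. Thus $\K_*^H(A\otimes M_n)$ embeds in
$$\K^H_*(A\otimes M_n\otimes C(\mathbb P))\cong\K_*^H(A\otimes C(\mathbb P)),$$
which vanishes by the first case.
\end{proof}

For a finite-dimensional unitary representation $V$ of $C$, let $e(V)=\sum_i(-1)^i[\bigwedge^iV]\in R(C)$ be its Euler class. Its character is $g\mapsto\det(1-g|_V)$. The following is a $\K$-theoretic form of the detection of $\KK^C$-contractibility on cyclic subgroups in \cite{AK}.

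\begin{prop}\label{prop:cyclic}
Let $C$ be a compact Lie group and let $A$ be a $C$-algebra with $\Phi_*^H(A)=0$ for all closed monothetic subgroups $H$. Then $\K_*^C(A)=0$.
\end{prop}
\begin{proof}
Closed subgroups satisfy the descending chain condition, so we may assume that $\K^H_*(A)=0$ for all proper closed subgroups $H$. Let $V^C=0$ and let $\Sigma$ be the unit sphere of $V$. Then $\K_*^C(A\otimes C(\Sigma))=0$ by Lemma \ref{lem:tensor}. By the Gysin sequence, $e(V)$ acts invertibly on $\K_*^C(A)$. If $C$ is monothetic, this gives $\K^C_*(A)=\Phi_*^C(A)=0$.

Otherwise each $g\in C$ generates a proper closed subgroup. By the Peter--Weyl theorem, $g$ fixes a non-zero vector in some non-trivial irreducible representation. So the zero sets of the countably many analytic functions $e(V')$, with $V'$ irreducible and non-trivial, cover $C$. By Baire's theorem, each of the finitely many components of $C$ lies in one of these sets. The sum $V$ of the corresponding representations satisfies $V^C=0$ and $e(V)=0$. Hence $\K_*^C(A)=0$.
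\end{proof}

\section{The Bott and Dirac elements}
In this section $G$ is arbitrary. The weighted Bott--Dirac operator and the scaling homotopy below come from \cite{HK,TuA}, and the description of the algebra by Bott maps at varying base points resembles that in \cite{GWY}. Since our action on Hilbert space is linear rather than proper, we give full proofs.

\subsection*{A proper $G$-space}
Consider the real Hilbert $C_0(X,\RR)$-module $L^2(G)$, with fibres $L^2(G^u,\lambda^u)$ and with the action by left translation. A partition of unity gives a continuous field of unit vectors, so $C_0(X,\RR)$ is a direct summand. By Kasparov's stabilisation theorem \cite{Ka}, we have $L^2(G)^\infty\cong C_0(X,\HH)$, where $\HH=\ell^2(\mathbb N,\RR)$ has the standard basis $(\delta_i)$. The action becomes a strongly continuous homomorphism $\pi:G\to O(\HH)$ with two properties.
\begin{itemize}
\item[(R1)] If $g_n\to\infty$ in $G$ while $r(g_n)$ and $d(g_n)$ converge, then $\pi(g_n)\to0$ weakly.
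\item[(R2)] For every proper $G$-space $Z$ there is a norm-continuous map $s:Z\to\HH$ with $\norm{s(z)}=1$ and $s(gz)=\pi(g)s(z)$.
\end{itemize}
Indeed, (R1) holds because matrix coefficients of functions in $C_c(G)$ have compact support. For (R2), let $s(z)$ be the function $g\mapsto c(g^{-1}z)^{1/2}$ in the first summand, with $c$ as in (K5).

For a closed subspace $V\subseteq\HH$ put
$$\Omega(V)=\{(\xi,\rho)\in V\times\RR\mid\norm\xi^2\leq\rho\},$$
with the weak topology on $V$. This space is second countable and locally compact, and $\rho$ is a proper function on it. Let $\Omega=\Omega(\HH)$, so that $G$ acts on $X\times\Omega$ through $\pi$. As in the model of the universal proper space in \cite{KS}, we keep the part carrying more than half of the mass:
$$\Omega^+=\{(\xi,\rho)\in\Omega\mid2\norm\xi^2>\rho\},\qquad Z^+=X\times\Omega^+.$$

\begin{lemma}
The open invariant subset $Z^+$ of $X\times\Omega$ is a proper $G$-space.
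\end{lemma}
\begin{proof}
Suppose that $z_n=(u_n,\xi_n,\rho_n)\to(u,\xi,\rho)$ and $g_nz_n\to(u',\eta,\rho)$ in $Z^+$, with $g_n\to\infty$. Put $\zeta_n=\xi+\pi(g_n)^*\eta$. Both $\lk\xi_n,\zeta_n\rk$ and, by (R1), $\norm{\zeta_n}^2$ tend to $\norm\xi^2+\norm\eta^2$. The Cauchy--Schwarz inequality gives $\norm\xi^2+\norm\eta^2\leq\rho$, which is impossible in $\Omega^+$.
\end{proof}

\subsection*{The Bott--Dirac operator}
Let $K_1\subseteq K_2\subseteq\cdots$ be compact sets whose interiors cover $G$. The restriction of $\pi$ to $K_n$ is a multiplier of $C(K_n,K(\HH_\CC))$. By the existence of quasicentral approximate units \cite{Ar}, there is a convex combination $e_n$ of the projections onto $\mathrm{span}(\delta_1,\dots,\delta_j)$, $j\geq n$, with $\norm{[e_n,\pi(g)]}\leq2^{-n}$ for $g\in K_n$. The operators $h^{(m)}=\sum_{n=1}^m(1-e_n)$ satisfy
\begin{equation}\label{eq:weights}
\norm{\pi(g)h^{(m)}\pi(g)^*-h^{(m)}}\leq n\qquad(g\in K_n,\ m\geq1).
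\end{equation}
On each $\delta_i$ they eventually agree with a diagonal operator $h$ whose eigenvalues $h_i\geq0$ tend to infinity.

Let $\FF=\mathrm{Sym}(\HH_\CC)\otimes\bigwedge(\HH_\CC)$ be the Fock space, $\FF_N$ its part of total degree $N$, and $\Kc=K(\FF)$. Let $a_i$ and $\psi_i$ be the bosonic and fermionic annihilation operators, and let $\varepsilon$ be the parity operator of the exterior algebra. The operator $\pi(g)$ induces a unitary $\Gamma_g$ on $\FF$, and we put $\alpha_g=\mathrm{Ad}\,\Gamma_g$. For $v\in\HH$ let $\hat v=\sum_iv_i(\psi_i+\psi_i^*)$, so that $\hat v^2=\norm v^2$. Let $\Cl(V)$ be the unital $\mathrm C^*$-algebra generated by the $\hat v$ with $v\in V$. All $\mathrm C^*$-algebras are regarded as ungraded.

For a bounded symmetric operator $\Lambda$ on $\HH$, let
$$Q(\Lambda)=\sum_{i,j}\Lambda_{ij}(\psi_i^*a_j+a_i^*\psi_j)$$
be the second quantisation of $\left(\begin{smallmatrix}0&\Lambda\\ \Lambda&0\end{smallmatrix}\right)$. It is self-adjoint, anticommutes with $\varepsilon$, and preserves each $\FF_N$. Its square is the second quantisation of $\Lambda^2\oplus\Lambda^2$. Hence, for $\eta\in\FF_N$,
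\begin{equation}\label{eq:number}
\norm{Q(\Lambda)\eta}\leq\sqrt N\norm\Lambda\norm\eta,\qquad\text{and}\qquad\norm{Q(\Lambda)\eta}\geq\sqrt N\norm\eta\ \text{ if }\Lambda\geq1.
\end{equation}
The same formula defines $Q(\Lambda)$ for an unbounded diagonal operator $\Lambda=\mathrm{diag}(\lambda_i)$. Then $Q(\Lambda)$ is a direct sum of finite-dimensional blocks, on the joint eigenspaces of the operators $n_i=a_i^*a_i+\psi_i^*\psi_i$, and $Q(\Lambda)^2=\sum\lambda_i^2n_i$. If $1\leq\lambda_i\to\infty$, it has compact resolvent and its kernel is the line $\FF_0$. Let $p_0$ be the projection onto this line.

For $t\geq1$, $y\in\RR$ and $0<\theta\leq1$ put
$$R^\theta=R^\theta(t,y)=y\varepsilon+(\theta t)^{-1}Q(1+h/t),\qquad R=R^1.$$
For $f\in S$ we also put $f(R^0)=f(y)p_0$. Let $k\in S$ be the function $k(y)=(1+y^2)^{-1}$.

\begin{lemma}\label{lem:estimates}\leavevmode
\begin{enumerate}
\item For $f\in S$, the family $f(R^\theta(t,y))$ defines an element of $C_b([1,\infty),C[0,1]\otimes S\otimes\Kc)$.
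\item For $g\in K_n$ we have $\norm{\alpha_g((R^\theta\pm i)^{-1})-(R^\theta\pm i)^{-1}}\leq n/t$.
\item For finitely supported $v\in\HH$ we have $\norm{[k(R-\hat v),\hat\delta_j]}\leq t^{-2}(1+h_j)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the identity $(R^\theta)^2=y^2+(\theta t)^{-2}Q(1+h/t)^2$ throughout.

(1) The identity gives compactness and decay in $y$. It also gives continuity at $\theta=0$, since $|R^\theta|\geq(\theta t)^{-1}$ on $\FF_0^\perp$. Continuity elsewhere follows from the resolvent identity and the bound $\norm{Q(\Lambda-\Lambda')\eta}\leq\sup_i|1-\lambda_i'/\lambda_i|\,\norm{Q(\Lambda)\eta}$ for positive diagonal $\Lambda,\Lambda'$.

(2) First replace $h$ by $h^{(m)}$. We have $\alpha_g(Q(\Lambda))=Q(\pi(g)\Lambda\pi(g)^*)$, so \eqref{eq:weights} and \eqref{eq:number} give
$$\norm{(\alpha_g(R^\theta)-R^\theta)\eta}\leq\tfrac nt\norm{(R^\theta\pm i)\eta}\qquad(\eta\in\FF_N).$$
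The resolvent identity on each $\FF_N$ yields the estimate. As $m\to\infty$ the resolvents converge strongly, so the estimate persists.

(3) With $\lambda_i=1+h_i/t$ we compute
$$(R-\hat v)^2=y^2+t^{-2}\sum_i\lambda_i^2n_i-t^{-1}\sum_iv_i\lambda_i(a_i+a_i^*)+\norm v^2.$$
By the Kato--Rellich theorem, the algebraic sum of the blocks is a core for this operator. The operator $\hat\delta_j$ preserves this core, and the commutator with $\hat\delta_j$ is $t^{-2}\lambda_j^2(\psi_j^*-\psi_j)$ there. The claim follows on passing to $(1+(R-\hat v)^2)^{-1}$.
\end{proof}

Let $\fJ=C_0([1,\infty),S\otimes\Kc)$. For $v\in\HH$ define a $*$-homomorphism
$$\beta_v:S\to C_b([1,\infty),S\otimes\Kc)/\fJ,\qquad\beta_v(f)=[f(R-\hat v)].$$
The algebra $\Cl(\HH)$ acts on this quotient by multipliers. For real $\mu$ with $|\mu|>\norm{v-w}$, the generator $r_\mu(y)=(y-i\mu)^{-1}$ of $S$ satisfies
\begin{equation}\label{eq:neumann}
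\beta_v(r_\mu)=\sum_{n\geq0}\beta_w(r_\mu)\big((\hat v-\hat w)\beta_w(r_\mu)\big)^n.
\end{equation}
In particular, $v\mapsto\beta_v(f)$ is norm-continuous. For a closed subspace $V\subseteq\HH$, let $\fA(V)$ be the $\mathrm C^*$-algebra generated by $\Cl(V)\beta_0(S)$, and put $\fA=\fA(\HH)$. By \eqref{eq:neumann}, $\fA(V)$ contains $\beta_v(S)$ for all $v\in V$. Define a non-negative function on $\Omega$ by
$$\Delta_v(\xi,\rho)=\rho-2\lk\xi,v\rk+\norm v^2.$$

\begin{lemma}\label{lem:structure}
There is a non-degenerate $*$-homomorphism from $C_0(\Omega(V))$ to the centre of $\fA(V)$ which sends $(1+\Delta_v)^{-1}$ to $\beta_v(k)$ for all $v\in V$. If $\dim V<\infty$, the fibres of $\fA(V)$ are finite-dimensional. The algebra $\fA$ is nuclear.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:estimates}(3) and continuity, each $\beta_v(k)$ commutes with $\Cl(\HH)$. It commutes with $\beta_v(S)$, and hence with $\beta_0(S)$ by \eqref{eq:neumann}. So it is central. Moreover, $\beta_0(k)\fA(V)$ is dense in $\fA(V)$.

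Let $\varpi$ be a non-zero non-degenerate representation of $\fA(V)$ in which all $\beta_v(k)$, $v\in V$, act as scalars. Extend $\varpi$ to $\Cl(V)$. Then $\varpi(\beta_0(k))=(1+\rho)^{-1}$ for some $\rho\geq0$. Thus $\varpi(\beta_0(f))=f(b)$ for a bounded self-adjoint operator $b$ with $b^2=\rho$. By \eqref{eq:neumann} we have $\varpi(\beta_v(f))=f(b-\varpi(\hat v))$, so $(b-\varpi(\hat v))^2$ is a scalar. Consequently
\begin{equation}\label{eq:clifford}
b\,\varpi(\hat v)+\varpi(\hat v)\,b=2\lk\xi,v\rk\qquad(v\in V)
\end{equation}
for some $\xi\in V$ with $\norm\xi\leq\norm b=\sqrt\rho$, and $\varpi(\beta_v(k))=(1+\Delta_v(\xi,\rho))^{-1}$.

This applies to all irreducible representations. So the norm of a polynomial without constant term in the $\beta_v(k)$ is at most the supremum norm of the same polynomial in the functions $(1+\Delta_v)^{-1}$. These functions generate $C_0(\Omega(V))$ by the Stone--Weierstrass theorem, and we obtain the required homomorphism.

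The discussion also applies to a faithful representation of a non-zero fibre. By \eqref{eq:clifford}, its image lies in $\varpi(\Cl(V))+\varpi(\Cl(V))b$ when $\dim V<\infty$. In that case the fibres are finite-dimensional, so $\fA(V)$ is of type I. Finally, $\fA$ is the closure of an increasing union of such algebras.
\end{proof}

Let $\fE\subseteq C_b([1,\infty),S\otimes\Kc)$ be the preimage of $\fA$. The extension
$$0\to\fJ\to\fE\xrightarrow{\kappa}\fA\to0$$
has a c.p.c.\ section $\sigma$ by the Choi--Effros theorem. By Lemma \ref{lem:estimates}(2), the map $g\mapsto\alpha_g(f(R))-f(R)$ is continuous from $G$ to $\fJ$. Hence $\alpha$ defines point-norm continuous homomorphisms from $G$ to the automorphism groups of $\fJ$, $\fE$ and $\fA$. On $\fA$ we have $\alpha_g(\beta_v(f))=\beta_{\pi(g)v}(f)$.

For a $G$-space $Z$ we obtain $G$-algebras $\fA^Z=C_0(Z)\otimes\fA$, $\fE^Z$, $\fJ^Z$ and $S^Z$, where the action on $S$ is trivial. We use the same superscript for morphisms and $\KK$-classes tensored with $C_0(Z)$. The ideal $\fJ^Z$ is equivariantly contractible, and $\fA^X$ is a $G\ltimes(X\times\Omega)$-algebra.

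\subsection*{Reduction to proper coefficients}
The next lemma is modelled on the half-exactness of equivariant $\KK$-theory for proper nuclear algebras in \cite{KS}.

\begin{lemma}\label{lem:lift}
Let $O\subseteq Z^+$ be open and invariant, with $G$-compact closure in $Z^+$. Let $P=(\fA^X)_O$, with inclusion $\iota:P\to\fA^X$. Then there is $\ell\in\KK^G(P,\fE^X)$ with $\ell\otimes[\kappa^X]=[\iota]$.
\end{lemma}
\begin{proof}
Choose $0\leq c\in C_c(Z^+)$ such that $\int c(g^{-1}z)\,d\lambda^{p(z)}(g)$ is at most $1$ everywhere and equals $1$ on $O$. Choose $\chi\in C_c(Z^+,[0,1])$ with $\chi=1$ on the support of $c$. The function $(g,z)\mapsto(c(z)c(g^{-1}z))^{1/2}$ is a positive contraction in $C_0(Z^+)\rtimes G$. Let $e$ be its image in $\fA^X\rtimes G$, and lift $e$ to a positive contraction $\tilde e\in\fE^X\rtimes G$.

The regular representation
$$(\Pi(f)\eta)(g)=\int\alpha_g(f(g^{-1}g'))\eta(g')\,d\lambda^{r(g)}(g')$$
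of $\fE^X\rtimes G$ acts on $L^2(G)\otimes_X\fE^X$ by $G$-invariant operators. For $b\in P$ put
$$m(b)(g)=\alpha_g\,\sigma\big(\chi(d(g),\cdot)\,\alpha_g^{-1}(b(r(g)))\big).$$
By properness of $Z^+$, this function has compact support in $G$ if $b$ has compact support in $Z^+$. So $m:P\to C_0(G,\fE)$ is an equivariant, $C_0(X)$-linear, c.p.c.\ map. Let $m(b)$ act by pointwise multiplication. Then $m(b)\Pi(f)$ is compact, because it has a compactly supported kernel when $b$ and $f$ have compact supports. Therefore
$$b\mapsto\Pi(\tilde e)\,m(b)\,\Pi(\tilde e)$$
is an equivariant, $C_0(X)$-linear, c.p.c.\ map $P\to\mathcal K\otimes_X\fE^X$, where $\mathcal K=K(L^2(G))$.

Define an equivariant operator $w:\fA^X\to L^2(G)\otimes_X\fA^X$ by $(wa)(g)=c(g^{-1}\,\cdot)^{1/2}a$. Then $\Pi(e)=ww^*$, and $w^*w$ is the identity on $P$. Since $\chi c=c$, our map lifts the $*$-homomorphism $\iota'(b)=wbw^*$ from $P$ to $\mathcal K\otimes_X\fA^X$. Under Morita equivalence, $[\iota']$ corresponds to $[\iota]$.

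Pulling back $\mathcal K\otimes_X\fE^X$ along $\iota'$ thus gives an extension $0\to\mathcal K\otimes_X\fJ^X\to E\to P\to0$ to which (K1) applies. So $E\to P$ is invertible in $\KK^G$. Let $\ell$ be the product of its inverse, the map $E\to\mathcal K\otimes_X\fE^X$, and the Morita equivalence with $\fE^X$.
\end{proof}

For a $G$-algebra $A$ we regard $A\otimes\fA=A\otimes_X\fA^X$ as a $G\ltimes(X\times\Omega)$-algebra.

\begin{prop}\label{prop:reduction}
Suppose that $(A\otimes\fA)_O\rtimes G$ is acyclic for every invariant open set $O\subseteq Z^+$. Then $\Kt_*(G;A)=0$.
\end{prop}
\begin{proof}
Let $Z$ be proper and $G$-compact, and let $a\in\KK^G(C_0(Z),A)$. We show that $a$ vanishes in $\Kt_0(G;A)$. The odd case follows by suspending $A$.

\emph{Step 1: the Bott element.} With $s$ as in (R2), put
$$W=\{(z,\xi,\rho)\in Z\times\Omega\mid\Delta_{s(z)}(\xi,\rho)\leq1/4\}.$$
On this closed invariant set we have $1/4\leq\rho\leq9/4$. So $W\to Z$ is a proper map, and $W$ is a proper $G$-compact space. We also have $\norm\xi\geq\lk\xi,s(z)\rk\geq\frac12(\rho+\frac34)\geq\sqrt{3\rho/4}$ on $W$. So $(z,\xi,\rho)\mapsto(p(z),\xi,\rho)$ maps $W$ into $Z^+$. Choose an invariant open set $O\subseteq Z^+$ which contains the image and has $G$-compact closure $Z'$. Let $P$, $\iota$ and $\ell$ be as in Lemma \ref{lem:lift}.

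Let $j:S\to C_0(-\frac12,\frac12)\subseteq S$ be induced by an increasing homeomorphism, so that $j$ is homotopic to the identity. For even $f\in S$, Lemma \ref{lem:structure} gives $\beta_v(f)=f(\Delta_v^{1/2})$. It follows that $\beta_v(j(S))$ lies in the ideal of $\fA$ over $\{\Delta_v<1/4\}$. Hence
$$\widetilde\Theta:C_0(W)\otimes S\to C_0(Z)\otimes_XP,\qquad\widetilde\Theta(\varphi\otimes f)(z)=\varphi(z,\cdot)\,\beta_{s(z)}(j(f)),$$
is a well-defined equivariant $*$-homomorphism. Composing with the maps induced by $W\to Z$ and $W\to Z'$ gives
$$\Theta:S^Z\to C_0(Z)\otimes_XP,\qquad\Theta':S^{Z'}\to C_0(Z)\otimes_XP.$$

\emph{Step 2: the Dirac element.} Let $\ev:\fE\to S\otimes\Kc$ be evaluation at $t=1$. Let $\mathsf D\in\KK^G(P,S^X)$ be the product of $\ell$, $[\ev^X]$ and the Morita equivalence given by $\FF$. We claim that
\begin{equation}\label{eq:one}
[\Theta]\otimes\mathsf D^Z=1\in\KK^G(S^Z,S^Z).
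\end{equation}
If $c$ is a cutoff function on $Z$, the averages $\int c(g^{-1}z)\,\alpha_g\sigma\alpha_g^{-1}\,d\lambda^{p(z)}(g)$, $z\in Z$, define an equivariant c.p.c.\ section of $\kappa^Z$. So $[\kappa^Z]$ is invertible by (K1). Shrinking $s$ linearly to $0$ shows that $\iota^Z\circ\Theta$ is equivariantly homotopic to $\beta_0^Z$. Thus
$$[\Theta]\otimes\ell^Z=[\beta_0^Z]\otimes[\kappa^Z]^{-1}.$$

Let $\fE'$ be the algebra of pairs $(f,b)$ with $f\in S$ and $b\in C_b([1,\infty),C[0,1]\otimes S\otimes\Kc)$ such that $b(t,\theta)-f(R^\theta(t,\cdot))\to0$ uniformly in $\theta$ as $t\to\infty$. By Lemma \ref{lem:estimates}, $G$ acts continuously on $\fE'$ by $(f,b)\mapsto(f,\alpha_g(b))$. The map $\nu:\fE'\to S$, $(f,b)\mapsto f$, has a c.p.c.\ section and an equivariantly contractible kernel. Averaging as before shows that $[\nu^Z]$ is invertible.

Put $\ev_{t,\theta}(f,b)=b(t,\theta)$. Restriction to $\theta=1$ is a map $\fE'\to\fE$ whose composition with $\kappa$ is $\beta_0\circ\nu$. Therefore
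$$[\beta_0^Z]\otimes[\kappa^Z]^{-1}\otimes[\ev^Z]=[\nu^Z]^{-1}\otimes[\ev_{1,1}^Z].$$
Letting first $\theta\to0$ and then $t\to\infty$ gives an equivariant homotopy from $\ev_{1,1}$ to $(f,b)\mapsto f\otimes p_0$. So the right-hand side is the class of $f\mapsto f\otimes p_0$. Since $G$ acts trivially on $\FF_0$, this proves \eqref{eq:one}.

\emph{Step 3: vanishing.} Put $a'=[\Theta]\otimes(a\otimes_X1_P)\in\KK_1^G(C_0(Z),A\otimes_XP)$. By \eqref{eq:one} and the commutativity of the exterior product,
$$a\otimes_X1_{S^X}=a'\otimes(1_A\otimes_X\mathsf D).$$
By Bott periodicity it suffices to show that $a'$ vanishes in $\Kt_1(G;A\otimes_XP)$. We compare the two projections of $W$, as in \cite{CEM}. The classes $a'$ and $a''=[\Theta']\otimes(a\otimes_X1_P)$ are the images of $[\widetilde\Theta]\otimes(a\otimes_X1_P)$ under $W\to Z$ and $W\to Z'$. By (K2) they agree in $\Kt_1(G;A\otimes_XP)$.

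Now $P$ is a $G\ltimes Z'$-algebra, and both $\Theta'$ and the cycle $a\otimes_X1_P$ are $C_0(Z')$-linear. So $a''$ comes from
$$\KK_1^{G\ltimes Z'}(C_0(Z'),A\otimes_XP)\cong\K_1((A\otimes\fA)_O\rtimes G)=0,$$
where we used (K3).
\end{proof}

\section{The Going-Down principle}
Call a $G$-algebra $A$ \emph{pointwise acyclic} if $\K_*^C(A_u)=0$ for all $u\in X$ and all compact subgroups $C\subseteq G_u^u$. Let $q:Z^+\to Y=G\backslash Z^+$ be the orbit map. We refer to the sets $q(\{u\}\times\Omega^+)$ as the \emph{leaves} of $Y$.

\begin{lemma}\label{lem:leaves}
Let $A$ be pointwise acyclic. Then every locally closed subset of $Y$ that lies in a single leaf is null for $D=(A\otimes\fA)_{Z^+}\rtimes G$.
\end{lemma}
\begin{proof}
Fix $u\in X$, put $L=G_u^u$, and identify $\Omega^+$ with $\{u\}\times\Omega^+$.

First let $C\subseteq L$ be a compact subgroup and let $N\subseteq\Omega$ be compact and $C$-invariant. There are finite-dimensional $C$-invariant subspaces $V_1\subseteq V_2\subseteq\cdots$ with dense union in $\HH$. The quotient $\fA_N$ of $\fA$ is the inductive limit of the images of the algebras $\fA(V_n)$. These images are $C\ltimes\Omega(V_n)$-algebras with finite-dimensional fibres. Lemma \ref{lem:tensor} gives
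\begin{equation}\label{eq:compact}
\K_*^C(A_u\otimes\fA_N)=0.
\end{equation}

Next let $M\subseteq\Omega^+$ be closed and $L$-invariant. A proper action of a locally compact group is locally induced from compact subgroups \cite{Ab,CEM}. That is, $M$ is covered by invariant open sets of the form $L\times_CM'$, with $C\subseteq L$ compact and $M'\subseteq M$. By (K4) and \eqref{eq:compact}, their images in $L\backslash M$ are null for $(A_u\otimes\fA_M)\rtimes L$. This algebra is therefore acyclic by Lemma \ref{lem:null}.

Finally let $N\subseteq\Omega^+$ be any compact set and put $M=LN$. The continuous bijection $G_u\times_LM\to GN$ is a homeomorphism. Indeed, if $g_nz_n$ converges with $g_n\in G_u$ and $z_n\in N$, then $(g_n,z_n)$ has a convergent subsequence by properness. So $G_u\times M$ is an equivalence between $G\ltimes GN$ and $L\ltimes M$. By (K4), $D_{q(N)}$ is Morita equivalent to $(A_u\otimes\fA_M)\rtimes L$, and hence acyclic. Every compact subset of $q(N)$ has the form $q(N')$ with $N'\subseteq N$ compact, so $q(N)$ is null. The leaf is a countable union of such sets, and Lemma \ref{lem:null}(3) applies.
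\end{proof}

\begin{prop}\label{prop:vanishing}
If $G$ is transversally tame and $A$ is pointwise acyclic, then $\Kt_*(G;A)=0$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:reduction} and Lemma \ref{lem:null}(1), it suffices to show that $Y$ is null for the algebra $D$ of Lemma \ref{lem:leaves}. We verify the hypothesis of Lemma \ref{lem:null}(2).

Let $Y_0\subseteq Y$ be closed and non-empty, and let $Z_0=q^{-1}(Y_0)$. The closure $F$ of $p(Z_0)$ is invariant. Choose a chart $\tau:U\to T$ of $F$ with $T$ tame. Then $Z_0\cap p^{-1}(U)$ is non-empty and open in $Z_0$. Let $N$ be a compact subset of it whose interior $O$ in $Z_0$ is non-empty, and put $f=\tau\circ p:N\to T$.

We claim that $f$ takes a uniformly bounded number of values on the intersections of $N$ with orbits. The set $K=\{g\mid gN\cap N\neq\emptyset\}\subseteq G_U^U$ is compact. By (T2), each point of $K$ has a neighbourhood in $G_U^U$ such that any two of its elements $g,g'$ with $d(g)=d(g')$ satisfy $\tau(r(g))=\tau(r(g'))$, since $g'g^{-1}$ is then close to a unit. Cover $K$ by $n$ such neighbourhoods. For $z\in N$, the points of $N\cap Gz$ have the form $gz$ with $g\in K$, and $f(gz)=\tau(r(g))$. So $f$ takes at most $n$ values on $N\cap Gz$.

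Choose $y\in q(O)$ for which $f(O\cap q^{-1}(y))=\{t_1,\dots,t_m\}$ has the largest cardinality. Let $T_1,\dots,T_m$ be disjoint open neighbourhoods of $t_1,\dots,t_m$, and put
$$O_i=O\cap f^{-1}(T_i),\qquad M=q(O_1)\cap\dots\cap q(O_m).$$
Then $M$ is an open neighbourhood of $y$ in $Y_0$. For $y'\in M$, the function $f$ takes at least one value in each $T_i$ on $O\cap q^{-1}(y')$. By maximality it takes exactly one. Thus $f$ is constant on the fibres of the open surjection $q:O_1\cap q^{-1}(M)\to M$, and it descends to a continuous map $\bar f:M\to T$.

By (T1), each fibre of $\bar f$ lies in a single leaf. So these fibres are null by Lemma \ref{lem:leaves}, and $M$ is null by Lemma \ref{lem:null}(4).
\end{proof}

We can now prove the main results.

\begin{satz}\label{thm:main}
Let $G$ be transversally tame and let $x\in\KK^G(A,B)$. Suppose that $x$ induces an isomorphism $\K^C_*(A_u)\to\K_*^C(B_u)$ for all $u\in X$ and all compact subgroups $C\subseteq G_u^u$. Then
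$$\cdot\otimes x:\Kt_*(G;A)\to\Kt_*(G;B)$$
is an isomorphism.
\end{satz}
\begin{proof}
By (K1), we can complete $x$ to an exact triangle with third term $E$. The functors $\K_*^C((\cdot)_u)$ and $\Kt_*(G;\cdot)$ take mapping cone triangles to long exact sequences. So $E$ is pointwise acyclic, and the result follows from Proposition \ref{prop:vanishing}.
\end{proof}

\begin{satz}\label{thm:cyclic}
Let $G$ be transversally tame with Lie isotropy groups, and let $x\in\KK^G(A,B)$. Suppose that $x$ induces an isomorphism $\Phi_*^C(A_u)\to\Phi_*^C(B_u)$ for all $u\in X$ and all compact monothetic subgroups $C\subseteq G_u^u$. Then $x$ induces an isomorphism $\Kt_*(G;A)\to\Kt_*(G;B)$.
\end{satz}
\begin{proof}
Let $E$ be as in the previous proof. Localisation is exact, so $\Phi_*^C(E_u)=0$ for all compact monothetic $C$. By Proposition \ref{prop:cyclic}, $E$ is pointwise acyclic, and Proposition \ref{prop:vanishing} applies.
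\end{proof}

\begin{bem}\label{rem:ample}
Let $G$ be ample. A finite subgroup $C\subseteq G_u^u$ extends to compact open subgroupoids $C\ltimes U_n$, where the $U_n$ decrease to $\{u\}$; compare \cite[Proposition 3.2]{BP}. Since $A_u\rtimes C=\varinjlim A_{U_n}\rtimes C$, the hypothesis of \cite{Bo}, read in both degrees, implies that of Theorem \ref{thm:main}.
\end{bem}

\section{Sharpness}
We begin with the condition on the transversals.

\begin{satz}\label{thm:converse}
If $G$ has the pointwise Going-Down property, then the transversal of every split chart is tame. Consequently, if $G$ is locally free, a group bundle, or a transformation groupoid of a Lie groupoid, then $G$ has the pointwise Going-Down property if and only if it is transversally tame.
\end{satz}
\begin{proof}
Let $\tau:U\to T$ be split, with $U'$ and $\varsigma$ as in Definition \ref{def:chart}. Let $D$ be a $C_0(T)$-algebra with acyclic fibres and let $N\subseteq T$ be compact. Put $U_0=U'\cap\tau^{-1}(N)$. The proper principal groupoid $H=U_0\times_NU_0$ has open range map and acts on $G_{U_0}$ from the right through $\varsigma$.

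The groupoid $G$ acts freely on $Z=G_{U_0}/H$, with orbit space $U_0/H=N$. The action is proper. Indeed, if $\gamma_n$ and $g_n\gamma_n\varsigma(h_n)$ converge in $G_{U_0}$, then $h_n$ converges in $H$, and so $g_n$ converges. Let $A$ be the pullback of $D_N$ to $Z$. By (K4), $A\rtimes G$ is Morita equivalent to $D_N$.

Fix $v\in X$. The map $Z_v\to N$, $\gamma H\mapsto\tau(d(\gamma))$, is locally constant by (T2). Its non-empty fibres are single orbits of $G_v^v$. So, for compact $C\subseteq G_v^v$, the algebra $A_v\rtimes C$ is a direct sum of algebras $D_t\otimes(C_0(G_v^v)\rtimes C)$. The second factor is Morita equivalent to a commutative algebra, so these algebras are acyclic by the Künneth theorem. Thus $A$ is pointwise acyclic.

Applying the hypothesis to $0\in\KK^G(A,0)$ gives $\Kt_*(G;A)=0$. By (K3), $D_N$ is acyclic, so $T$ is tame. The second assertion follows from Proposition \ref{prop:examples} and Theorem \ref{thm:main}.
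\end{proof}

Case (1) of Theorem A does not extend to unit spaces of dimension one.

\begin{prop}\label{prop:menger}
There is a compact principal groupoid with a Haar system whose unit space is the Menger curve and which does not have the pointwise Going-Down property.
\end{prop}
\begin{proof}
By Wilson \cite{Wi}, the Menger curve $X$ admits a continuous open surjection onto every Peano continuum, and in particular onto the Hilbert cube $T$. The groupoid $G=X\times_TX$ has open range map and is equivalent to the space $T$. It therefore has a Haar system \cite[Theorem 2.1]{Wl}.

By Dadarlat \cite[Section 3]{Da}, there is a $C(T)$-algebra $D$ with all fibres isomorphic to $\mathcal O_2$ and $\K_0(D)\neq0$. Its pullback $A$ to $X$ is a pointwise acyclic $G$-algebra. By (K3) and (K4), $\Kt_0(G;A)$ surjects onto $\K_0(D)$.
\end{proof}

Next we show that every test in Theorem \ref{thm:cyclic} is needed. The element $x=0\in\KK^G(A,0)$, with $A$ as in the following theorem, passes all tests except those for the conjugates of $C$.

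\begin{satz}\label{thm:irredundant}
Suppose that the isotropy groups of $G$ are Lie groups, and let $C\subseteq G_u^u$ be compact and monothetic. Then there is a $G$-algebra $A$ with $\Kt_0(G;A)\neq0$ such that, for every $v\in X$ and every compact subgroup $H\subseteq G_v^v$,
\begin{enumerate}
\item $\K_*^H(A_v)=0$ if $H$ contains no conjugate of $C$;
\item $\Phi_*^H(A_v)=0$ if $H$ is monothetic and not conjugate to $C$.
\end{enumerate}
\end{satz}
\begin{proof}
List the non-trivial characters of $C$ as $\chi_1,\chi_2,\dots$, each infinitely often. Let $E$ be the homotopy colimit in $\KK^C$ (see \cite{MN}) of
$$\CC\xrightarrow{1-\chi_1}\CC\xrightarrow{1-\chi_2}\cdots.$$
If $C$ is trivial, take $E=\CC$. For a closed subgroup $C'\subseteq C$, the group $\K_*^{C'}(E)$ is the colimit of the corresponding sequence of copies of $R(C')$. It vanishes if $C'\neq C$, because some $\chi_n$ is then trivial on $C'$. For $C'=C$ it is the ring $\Phi_0^C(\CC)$. This ring is non-zero, since evaluation of characters at a topological generator extends to it.

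Let $A$ be the algebra of $C_0$-sections of $G_u\times_CE$ over the proper $G$-compact space $G_u/C$. By (K4), $A\rtimes G$ is Morita equivalent to $E\rtimes C$. So $\Kt_0(G;A)\neq0$ by (K3).

(1) The fibre $A_v$ is an algebra over the (possibly empty) manifold $M=G_u^v/C$, on which $H$ acts smoothly. So $H\backslash M$ is finite-dimensional. The fibre of $A_v\rtimes H$ over the orbit of $gC$ is Morita equivalent to $E\rtimes(C\cap g^{-1}Hg)$, which is acyclic. Lemma \ref{lem:findim} applies.

(2) By (1), we may assume that $H$ properly contains a conjugate of $C$. A compact Lie group is not isomorphic to a proper closed subgroup of itself, so $H$ has no fixed point in $M$. Every stabiliser is therefore contained in the kernel of a non-trivial character of $H$. Hence each relatively compact invariant open set $M'\subseteq M$ admits an equivariant map to the unit sphere of a finite sum $V$ of non-trivial characters. The class $e(V)$ vanishes on this sphere, so it annihilates $\K_*^H((A_v)_{M'})$. Thus $\Phi_*^H((A_v)_{M'})=0$, and we pass to the limit over $M'$.
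\end{proof}

\begin{kor}
Let $G$ be transversally tame with Lie isotropy groups. Let $\mathcal F$ be a set of compact subgroups of the isotropy groups which is closed under conjugation and under passing to closed subgroups. Then Theorem \ref{thm:main} remains true with $C$ restricted to $\mathcal F$ if and only if $\mathcal F$ contains every compact monothetic subgroup.
\end{kor}
\begin{proof}
Combine Theorem \ref{thm:cyclic} with Theorem \ref{thm:irredundant}(1).
\end{proof}

Finally, the Lie hypothesis in Theorem \ref{thm:cyclic} cannot be dropped, even if the groups $\Phi_*^C$ are replaced by $\K_*^C$.

\begin{prop}\label{prop:nonlie}
For $G=(\ZZ/2)^{\mathbb N}$ there is a $G$-algebra $A$ such that $\Kt_0(G;A)\neq0$ and $\K_*^C(A)=0$ for all closed monothetic subgroups $C$.
\end{prop}
\begin{proof}
Write $G=\prod_n(\ZZ/2)^2$ and let $V_n$ be the regular representation of the $n$-th factor. Put $A=\mathcal O_3\otimes\bigotimes_n\mathrm{End}(V_n)$, with the trivial action on the Cuntz algebra. For a closed subgroup $C$, the Künneth theorem gives $\K_1^C(A)=0$ and
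$$\K_0^C(A)=\varinjlim\big(R(C)/2\xrightarrow{[V_1]}R(C)/2\xrightarrow{[V_2]}\cdots\big).$$
If $C$ is monothetic, it has at most two elements, and each $[V_n]$ is divisible by $2$ in $R(C)$. So the limit vanishes. For $C=G$, the product $[V_1]\cdots[V_n]$ is a sum of distinct characters, so it is non-zero modulo $2$. Hence $\Kt_0(G;A)=\K_0^G(A)\neq0$.
\end{proof}

\end{document}
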